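\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Semilocal algebras are Skolem-Noether]{A short proof that semilocal algebras are Skolem-Noether algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a central simple algebra and $S$ a semilocal algebra. A theorem of Bre\v sar, Hanselka, Klep and Vol\v ci\v c says that each homomorphism $\varphi:R\to R\otimes S$ is conjugation by an invertible element. We give a short proof from first principles. The elements intertwining $\varphi$ with the inclusion form a right $S$-module $P$ such that $P^d\cong S^d$, where $d=\dim R$. Hence $P$ is free of rank one modulo the radical of $S$, and any lift of a free generator is the required element. The classical Skolem-Noether theorem is not used.
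\end{abstract}

\maketitle

\section{Introduction}

The subject of this note goes back to the following classical result, for which see \cite{Her}. Throughout, $F$ is an arbitrary field, algebras and tensor products are over $F$, and algebras, subalgebras, homomorphisms and modules are unital.

\begin{theorem}\label{t:classical} {\bf (Skolem-Noether)}
Suppose that $A$ is a simple artinian algebra whose center is $F$, and that $R\subseteq A$ is a simple subalgebra of finite dimension. Then each homomorphism $R\to A$ is the restriction of an inner automorphism of $A$.
\end{theorem}

By a {\bf central simple algebra} we mean a finite-dimensional simple algebra with center $F$. An algebra $S$, commutative or not, is {\bf semilocal} if its quotient by the Jacobson radical $\rad(S)$ is semisimple artinian. We regard $R$ and $S$ as commuting subalgebras of $R\otimes S$. Bre\v sar, Hanselka, Klep and Vol\v ci\v c \cite{BHKV} introduced the following notion.

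\begin{definition}
We call $S$ a {\bf Skolem-Noether algebra}, or an {\bf SN algebra}, if, whenever $R$ is central simple, all homomorphisms $R\to R\otimes S$ have the form $x\mapsto cxc^{-1}$ with $c$ invertible in $R\otimes S$.
\end{definition}

Their main theorem \cite[Theorem 5.5]{BHKV} states that semilocal algebras are SN. They first deduce the semisimple case from Theorem \ref{t:classical}. Next they show that $\rad(R\otimes S)=R\otimes\rad(S)$, using a separable splitting field and theorems on radicals under field extensions. Finally they lift the conjugating element by a computation in coordinates. The lift is invertible by the stable finiteness of semilocal rings and a theorem of Montgomery on tensor products. Han, Lee and Park \cite{HLP} later proved a version for central separable subalgebras of semilocal algebras over a commutative ring. Their abstract presents it as an application of their results on homomorphisms $M_n(K)\to M_n(S)$; we have not compared the details of that proof.

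The proof given here works directly with the given $R$ and $S$. It needs none of the tools of \cite{BHKV} just listed, and it makes no reduction to the case where $R$ is a matrix algebra. In fact, it requires no information about the ideals or the radical of $R\otimes S$, because this algebra is treated just as a free right $S$-module. There is also no need to correct the lifted element, because it is chosen among the intertwiners from the start.

Both ideas behind the proof are old. Modules of intertwiners were used by Auslander and Goldman \cite{AG} and by Rosenberg and Zelinsky \cite{RZ} to study automorphisms of central separable algebras over commutative rings; see also \cite{CD,Isa} for the commutative theory. Lemma \ref{l:basic} is the field case of a standard fact from \cite{AG}. The comparison of projective modules modulo the radical, and the resulting uniqueness of $n$th roots, are familiar in the theory of semilocal rings \cite{FS,HS}. What this note contributes is the combination of the two, with the intertwiners viewed as a one-sided module over the noncommutative algebra $S$. We prove what we need of both.

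\subsection*{Main results and guide to the paper}
Section \ref{s:prelim} recalls three textbook facts, and Section \ref{s:basic} contains our only lemma. In Section \ref{s:semiloc} we prove that semilocal algebras are SN (Theorem \ref{t:main}). Section \ref{s:other} is a supplement, not needed for that proof. It shows that the SN property is equivalent to the implication $Q^n\cong S^n\Rightarrow Q\cong S$ for right $S$-modules (Proposition \ref{p:roots}), and uses this to recover further results of \cite{BHKV}.

\section{Preliminaries}\label{s:prelim}

This section lists all the background for the main proof. Scalars from $F$ are required to act in the same way on both sides of a bimodule.

\smallskip
\noindent{\bf (A)} \emph{If $R$ is central simple, then every $R$-bimodule is a direct sum of copies of $R$.}

Indeed, $R$ is a simple $R\otimes R^{\rm op}$-module whose endomorphisms are the scalars. The natural map $R\otimes R^{\rm op}\to\End_F(R)$ is therefore onto by the density theorem, and bijective by a dimension count. It remains to recall that every module over $M_d(F)$ is a direct sum of copies of $F^d$.

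\smallskip
\noindent{\bf (B)} \emph{A finitely generated module over a semisimple artinian ring is a finite direct sum of simple modules, with uniquely determined multiplicities.}

The uniqueness is a case of the Jordan-H\"older theorem.

\smallskip
\noindent{\bf (C)} \emph{A square matrix over a ring $S$ is invertible if it is invertible modulo $\rad(S)$.}

After multiplying on either side by an inverse modulo $\rad(S)$, it is enough to treat matrices congruent to the identity. The diagonal entries of such a matrix are invertible. Clear the columns one at a time by row operations. The multipliers lie in $\rad(S)$, so the congruence persists, and we end with an invertible diagonal matrix.

\section{Basic lemma}\label{s:basic}

Here we show that a bimodule over a central simple algebra can be rebuilt from its central elements. For an $R$-bimodule $M$ put
$$M^R=\{m\in M\mid xm=mx\ \text{ for all }x\in R\}.$$

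\begin{lemma}\label{l:basic}
If $R$ is central simple and $M$ is an $R$-bimodule, then the linear map
$$\mu:R\otimes M^R\to M,\qquad r\otimes m\mapsto mr,$$
is bijective.
\end{lemma}

\begin{proof}
This is clear for $M=R$, since $R^R=F$. The formation of $M^R$ and of $\mu$ commutes with arbitrary direct sums, so the lemma follows from (A).
\end{proof}

\section{Semilocal algebras}\label{s:semiloc}

We come to the theorem of Bre\v sar, Hanselka, Klep and Vol\v ci\v c.

\begin{theorem}\label{t:main}
Let $S$ be a semilocal algebra, $R$ a central simple algebra, and $\varphi:R\to R\otimes S$ a homomorphism. Then some invertible $c\in R\otimes S$ satisfies $\varphi(x)=cxc^{-1}$ for all $x\in R$. That is, semilocal algebras are SN.
\end{theorem}

\begin{proof}
Put $A=R\otimes S$ and $d=\dim R$, so that $A\cong S^d$ as a right $S$-module. Since $S$ commutes with $R$,
$$P=\{p\in A\mid \varphi(x)p=px\ \text{ for all }x\in R\}$$
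is a right $S$-submodule of $A$. Apply Lemma \ref{l:basic} to $A$ with the bimodule structure $x\cdot a\cdot y=\varphi(x)ay$. It shows that the right $S$-linear map
$$\mu:R\otimes P\to A,\qquad r\otimes p\mapsto pr,$$
is bijective. In particular,
\begin{equation}\label{e:power}
P^d\cong S^d.
\end{equation}

Let $J=\rad(S)$. By \eqref{e:power} we have $(P/PJ)^d\cong(S/J)^d$. As $S/J$ is semisimple, we may use (B) to compare multiplicities of simple modules. Dividing them by $d$ gives
\begin{equation}\label{e:root}
P/PJ\cong S/J.
\end{equation}
Choose $c\in P$ whose class corresponds to $1+J$ under this isomorphism. Then the map $f:S\to P$, $s\mapsto cs$, is bijective modulo $J$. So is ${\rm id}_R\otimes f$, which is a direct sum of $d$ copies of $f$.

Let $L_c:A\to A$ be left multiplication by $c$. Since $c(r\otimes s)=(cs)r$, we have
\begin{equation}\label{e:factor}
L_c=\mu\circ({\rm id}_R\otimes f).
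\end{equation}
Thus $L_c$ is an endomorphism of the right $S$-module $A\cong S^d$ that is bijective modulo $J$. By (C), it is bijective. Surjectivity gives $b\in A$ with $cb=1$, and then $c(bc-1)=0$ and injectivity give $bc=1$. Since $c\in P$, we conclude that $\varphi(x)=cxc^{-1}$ for all $x\in R$.
\end{proof}

In particular, artinian algebras are SN. The following refinement for finite-dimensional algebras, which is \cite[Theorem 6.1]{BHKV}, also follows at once.

\begin{corollary}
If $R$ is a central simple subalgebra of a finite-dimensional algebra $A$, then each homomorphism $R\to A$ is the restriction of an inner automorphism of $A$.
\end{corollary}

\begin{proof}
Let $S=A^R$ be the centralizer of $R$ in $A$. By Lemma \ref{l:basic}, multiplication is an algebra isomorphism $R\otimes S\to A$. Being finite-dimensional, $S$ is semilocal, so Theorem \ref{t:main} applies.
\end{proof}

\section{Other SN algebras}\label{s:other}

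Semilocality was used only to cancel the exponent $d$ and obtain \eqref{e:root}. In this section we show that such cancellation is exactly what the SN property asserts.

\begin{proposition}\label{p:roots}
For an algebra $S$ the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is an SN algebra;
\item[(ii)] if $Q$ is a right $S$-module and $Q^n\cong S^n$ for some $n\ge1$, then $Q\cong S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii): Let $\theta:Q^n\to S^n$ be an isomorphism. A matrix $x\in M_n(F)$ acts on the column modules $Q^n$ and $S^n$ by $S$-linear maps $x_Q$ and $x_S$. The formula $x\mapsto\theta x_Q\theta^{-1}$ defines a homomorphism from $M_n(F)$ to $\End_S(S^n)=M_n(F)\otimes S$. By (i), there is an automorphism $c$ of $S^n$ with $\theta x_Q\theta^{-1}=cx_Sc^{-1}$ for all $x$. Hence the isomorphism $c^{-1}\theta$ carries the image of $x_Q$ onto the image of $x_S$. Taking for $x$ the matrix unit $e_{11}$, we get $Q\cong S$.

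(ii)$\Rightarrow$(i): Given $R$ and $\varphi$, define $P$ as in the proof of Theorem \ref{t:main}. Neither \eqref{e:power} nor \eqref{e:factor} depends on any assumption about $S$. By \eqref{e:power} and (ii), we can choose $c\in P$ so that $f:s\mapsto cs$ is a bijection from $S$ onto $P$. Then $L_c$ is bijective by \eqref{e:factor}, and $c$ is invertible as before.
\end{proof}

The next corollary removes the assumption of stable finiteness from \cite[Theorem 5.4]{BHKV}. It also contains the nontrivial direction of \cite[Theorem 9.1]{BHKV}.

\begin{corollary}
Let $J\subseteq\rad(S)$ be an ideal of an algebra $S$. If $S/J$ is SN, then so is $S$. In particular, $T[[\xi]]$ is SN for each SN algebra $T$.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{t:main} with this $J$, deriving \eqref{e:root} from Proposition \ref{p:roots} applied to $S/J$. For the last assertion take $S=T[[\xi]]$ and $J=\xi S$.
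\end{proof}

We finish with three more classes from \cite[Sections 7 and 8]{BHKV}.

\begin{corollary}
An algebra $S$ is SN in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is a commutative unique factorization domain;
\item[(b)] $S$ is a free algebra $F\langle X\rangle$;
\item[(c)] $S=M_m(T)$, where $T=F[\xi_1,\dots,\xi_s]$.
\end{enumerate}
\end{corollary}

\begin{proof}
We verify condition (ii) of Proposition \ref{p:roots}. If $Q^n\cong S^n$, then $Q$ is finitely generated and projective. In case (a), $Q$ has rank one. It is thus isomorphic to an invertible ideal, and invertible ideals of a unique factorization domain are principal. In case (b), finitely generated projective modules are free of unique rank \cite[Chapter 2]{Coh}, so $Q\cong S$. In case (c), the same is true over $T$ by the Quillen-Suslin theorem \cite{Qui,Sus}. By Morita equivalence, every finitely generated projective right $S$-module is isomorphic to $V^k$ for a unique $k$, where $V=T^{1\times m}$. If $Q\cong V^k$, then $S\cong V^m$ gives $kn=mn$, and again $Q\cong S$.
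\end{proof}

\end{document}
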